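\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Zoble's equiconsistency for $\Sigma^1_2$ sets]{A Direct Proof of Zoble's Equiconsistency for $\Sigma^1_2$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zoble showed that the $(2^{\omega})^{+}$-cc Universal Baire property for $\Sigma^1_2$ sets has the consistency strength of an ordinal which is $L$-large to a weakly compact cardinal of $L$. We prove this directly from textbook facts. In the forcing direction the Baire property is read off from the Banach--Mazur game. In the other direction a diagonalization shows that $L[h]$ has only countably many reals for every $h:2^{\omega}\to\omega$. This replaces both Martin's Axiom and the Harrington--Shelah theorem.
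\end{abstract}

\maketitle

\section{Introduction}

\noindent A set of reals is Universally Baire if all of its continuous preimages have the Baire property. For $\Sigma^1_2$ sets this is a strong requirement: by Theorem 3.4 of Feng, Magidor and Woodin \cite{FMW}, it holds for all of them exactly when every set has a sharp. Woodin found that sharps are not needed if the cellularity of the preimage space is suitably bounded (see Theorem 1.2 of \cite{Z}), and Zoble \cite{Z} identified the exact hypothesis.

\begin{defn}
Let $\lambda$ be a cardinal. A set of reals is $\lambda$-cc-Universally Baire if its preimage has the Baire property under each continuous map whose domain is a completely regular space of cellularity below $\lambda$.
\end{defn}

\begin{defn}
Let $\kappa<\lambda$ be ordinals. We call $\kappa$ $L$-large to $\lambda$ if, whenever $\kappa<\alpha<\lambda$, some elementary embedding $j:L_{\alpha}\to L_{\beta}$ has critical point $\kappa$ and satisfies $j(\kappa)\geq\alpha$. The embeddings need not belong to $L$.
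\end{defn}

\begin{thm}[Zoble]\label{main}
Over ZFC, statements (a) and (b) have the same consistency strength.
\begin{enumerate}
\item[(a)] Every $\Sigma^1_2$ set is $(2^{\omega})^{+}$-cc-Universally Baire.
\item[(b)] Some ordinal is $L$-large to a weakly compact cardinal of $L$.
\end{enumerate}
\end{thm}

\noindent This is the main theorem of \cite{Z}, and we simplify both halves of its proof.

To obtain a weakly compact cardinal from (a), Zoble collapses $\omega_1$, forces Martin's Axiom, argues that $\omega_1$ is then inaccessible to reals, and quotes the theorem of Harrington and Shelah \cite{HS} that these two statements make $\omega_1$ weakly compact in $L$. We instead show that $L[h]$ has only countably many reals for every $h:2^{\omega}\to\omega$ (Lemma \ref{few}). A special tree of constructible sequences injects into the reals of such a model, so it is countable (Lemma \ref{special}). This gives inaccessibility at once, and it supplies the branch needed for Silver's classical proof of weak compactness in $L$.

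To obtain (a) from (b), Zoble forces three times. He then uses capturing terms and an analysis of the models $L[\tau]$, for $\tau\subseteq\omega_1$, to show that $\Sigma^1_2$ sets are $\omega_1$-Universally Baire, and reaches (a) by joining tree representations. We force twice and verify Definition 1.1 itself, with none of these intermediate steps. The reason this works is that comeager many points of any space are generic over a countable elementary submodel.

Several ideas are borrowed. The model is a variant of the one due to Woodin and Zoble, and the two arguments involving $L$-largeness are shortened from Theorem 3.2 of \cite{Z}. Lemma \ref{tree} is the uniformization argument of \cite{FMW}. Lemmas \ref{few} and \ref{special} are new as far as we know, but their ingredients are not. The forcing used there is a form of almost disjoint coding \cite{JS}. Coding along a constructible Aronszajn tree is the idea of \cite{HS}, developed further in \cite{NN}. Brendle and L\"owe \cite{BL} derived the inaccessibility of $\omega_1$ to reals from the Baire property of $\Sigma^1_2$ sets in a ccc topology. No result of these papers is assumed below.

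Pointclasses are boldface and formulas are lightface. Our reals are the elements of $2^{\omega}$, and subsets of $V_{\omega}$ are treated as reals by recursive coding. The theorem follows for $\mathbb{R}$ and $\omega^{\omega}$ as well, since both contain a closed copy of $2^{\omega}$, and since we establish (a) for all Borel maps. By an $L$-cardinal we mean an infinite cardinal of $L$.

\section{Preliminaries}

\noindent Besides the basic theory of forcing and constructibility, we use the following standard results (see \cite{J}, and 8.33 of \cite{K} for the third).

\begin{enumerate}
\item (Shoenfield, L\'evy) A $\Sigma^1_2$ formula $\varphi$ is absolute to inner models. For each ordinal $\mu$ there is a tree which projects to $\{x \mid \varphi(x)\}$ in every generic extension where $\mu$ is uncountable. Any $\Sigma_1$ formula of set theory about a real is equivalent to a $\Sigma^1_2$ formula.
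\item (Kond\^o, Addison) Every $\Sigma^1_2$ formula is provably equivalent to one of the form $\exists y\,\chi(x,y)$, where $\chi$ is $\Pi^1_1$ and each $x$ has at most one witness $y$.
\item (Banach, Mazur, Oxtoby) Let two players alternately choose the terms of a decreasing sequence of nonempty open subsets of a topological space. If the second player has a strategy ensuring that the intersection is contained in $C$, then $C$ is comeager.
\item (Baumgartner, Malitz, Reinhardt \cite{BMR}) Every Aronszajn tree $T$ becomes special in some ccc extension. That is, it acquires a map $c:T\to\omega$ which is injective on chains.
\item A cardinal is weakly compact iff it is inaccessible and has the tree property, iff it is $\Pi^1_1$-indescribable.
\end{enumerate}

\noindent The letter $\theta$ denotes a sufficiently large regular cardinal. If $M\prec H(\theta)$ is countable, then $\bar{M}$ is its transitive collapse and $\bar{a}$ is the image of $a\in M$. For $\mathbb{P}\in M$, a filter $g$ on $\mathbb{P}\cap M$ is $M$-generic if it meets every dense set in $M$. We write $\bar{M}[g]$ for the resulting extension of $\bar{M}$, and $\dot{x}_{g}$ for the value there of a name $\dot{x}\in M$.

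Suppose $\mathbb{P}$ forces $\dot{x}$ into the projection $p[S]$ of a tree $S\in M$. Then $\dot{x}_{g}\in p[S]$ for \emph{every} $M$-generic $g$, because undoing the collapse turns a branch of $\bar{S}$ into a branch of $S$. This is how the first lemma will be used.

\begin{lem}\label{tree}
Assume $\Sigma^1_2$ sets are $\omega_2$-cc-Universally Baire. Let $\psi$ be $\Pi^1_2$, and let $\mathbb{P}$ be an $\omega_2$-cc poset which forces $\psi(\dot{x})$. Then there is a tree $S$ such that $\mathbb{P}$ forces $\dot{x}\in p[S]$ and, in $V$ and all its generic extensions, every real in $p[S]$ satisfies $\psi$.
\end{lem}

\begin{proof}
Let $\mathbb{B}$ be the completion of $\mathbb{P}$. Its Stone space is compact Hausdorff and has cellularity below $\omega_2$. Any name $\dot{y}$ for a real defines a continuous map $u\mapsto\dot{y}_{u}$ on this space, where $\dot{y}_{u}(n)=1$ iff $\|\dot{y}(n)=1\|\in u$.

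Write $\neg\psi(x)$ as $\exists y\,\chi(x,y)$, as in (2). For each $n$ the set
$$\{u \mid \exists y\,(\chi(\dot{x}_{u},y)\wedge y(n)=1)\}$$
has the Baire property, so modulo a meager set it is the clopen set given by some $a_n\in\mathbb{B}$. Define $\dot{y}$ by $\|\dot{y}(n)=1\|=a_n$. Since witnesses are unique, comeager many $u$ satisfy
$$\neg\psi(\dot{x}_{u})\ \Longrightarrow\ \chi(\dot{x}_{u},\dot{y}_{u}).$$
But $\neg\chi(\dot{x},\dot{y})$ is forced. Express the $\Sigma^1_1$ formula $\neg\chi$ as the existence of a branch through a tree on $\omega$, and let $\dot{z}$ name such a branch. Comeager many $u$ decide every $\dot{z}(n)$, and the decided values witness $\neg\chi(\dot{x}_{u},\dot{y}_{u})$. Hence $\psi(\dot{x}_{u})$ holds for comeager many $u$. Fix open dense sets $D_n\subseteq\mathbb{B}\setminus\{0\}$ such that it holds whenever $u$ meets every $D_n$.

Let $S$ consist of the pairs $(s,\langle b_i \mid i<|s|\rangle)$ such that the $b_i$ are decreasing, $b_i\in D_i$, and $b_i$ forces $\dot{x}(i)=s(i)$. By genericity, $\dot{x}\in p[S]$ is forced. If $(x,\vec{b})$ is a branch in $V$, then $x=\dot{x}_{u}$ for any ultrafilter $u$ containing the $b_i$, and so $\psi(x)$ holds. Thus $p[S]$ is disjoint from the projection of the Shoenfield tree for $\neg\psi$ on any uncountable $\mu$. Disjointness of two projections amounts to the wellfoundedness of a tree, so it persists in generic extensions. As $\mu$ is arbitrary, we are done.
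\end{proof}

\noindent The next lemma is the key step. As usual, $L[h]$ is constructed with the graph of $h$ as a predicate. When $h:2^{\omega}\to\omega$, this model contains the restriction of $h$ to its own reals.

\begin{lem}\label{few}
Assume $\Sigma^1_2$ sets are $\omega_2$-cc-Universally Baire, and let $W$ be an $\omega_2$-cc extension of $V$. Then in $W$, for every $h:2^{\omega}\to\omega$, the set of reals of $L[h]$ is countable.
\end{lem}

\begin{proof}
Work in $W$. For $y:2^{<\omega}\to\omega$ let $y^{*}$ be the partial function on $2^{\omega}$ given by $y^{*}(r)=\lim_n y(r\res n)$, where the limit means the eventual value. Let $\psi(y)$ be the statement
$$y^{*}(r)\mbox{ is defined for every real } r\in L[y^{*}].$$
Its negation is $\Sigma_1$, so $\psi$ is $\Pi^1_2$.

We force $y^{*}$ to extend $h$. A condition in $\mathbb{C}$ is a function
$$q:\{r\res n \mid r\in E,\ n<\omega\}\to\omega,$$
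where $E$ is a finite set of reals and $\lim_n q(r\res n)=h(r)$ for each $r\in E$. Conditions are ordered by extension. For each $q$ there is an $m$ such that $q(s)=q(s\res m)$ for all $s\in\dom(q)$ of length at least $m$. Two conditions with the same $m$ and the same restriction to $2^{\leq m}$ are compatible, so $\mathbb{C}$ is ccc. A real outside $E$ has only finitely many initial segments in $\dom(q)$. It can therefore be added to $E$, with finitely many of the new values prescribed at will.

It follows that the generic function $y$ is total and that $y^{*}$ agrees with $h$ on the reals of $W$. By induction on levels $L[y^{*}]=L[h]\subseteq W$, and so $\mathbb{C}$ forces $\psi(\dot{y})$. Apply Lemma \ref{tree} in $V$ to the $\omega_2$-cc iteration which produces $W$ and then forces with $\mathbb{C}$. We get a tree $S$ such that, in $W$, every real in $p[S]$ satisfies $\psi$ and $\mathbb{C}$ forces $\dot{y}\in p[S]$. Let $M\prec H(\theta)$ be countable with $h,\mathbb{C},\dot{y},S\in M$. Then $\psi(\dot{y}_{g})$ holds for every $M$-generic $g$.

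We claim that $M$ contains every real of $L[h]$. If not, let $\beta$ be least such that $L_{\beta}[h]$ has a real $r\notin M$. For any condition $q\in M$, the associated set $E$ is contained in $M$, so $r\res n\notin\dom(q)$ for all large $n$. For such $n$, some extension of $q$ in $M$ gives $r\res n$ the value $n$. By alternating these steps with steps into the dense sets of $M$, we build an $M$-generic $g$ such that, for $y=\dot{y}_{g}$, the limit $y^{*}(r)$ does not exist. However, $y^{*}$ agrees with $h$ on the reals of $M$, and these include the reals of $L_{\xi}[h]$ for all $\xi<\beta$. By induction $L_{\beta}[y^{*}]=L_{\beta}[h]$. Thus $r\in L[y^{*}]$, contradicting $\psi(y)$.
\end{proof}

\begin{lem}\label{special}
Let $W$ be as in Lemma \ref{few}. In $W$, let $T\subseteq L$ be a set of transfinite binary sequences which is closed under initial segments. If the tree $T$ is special, then it is countable.
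\end{lem}

\begin{proof}
For $t:\alpha\to 2$ and $d:\alpha\to\omega$ define the real
$$[t,d]=\{(d(\xi),d(\eta),t(\eta)) \mid \xi\leq\eta<\alpha\}.$$
If $d$ is injective then $[t,d]$ determines $t$: the first two coordinates give a wellordering of type $\alpha$, and the third lists the values of $t$ along it.

Let $c$ specialize $T$. For $t\in T$ put $d_t(\xi)=c(t\res\xi)$ for $\xi<\dom(t)$. Each $d_t$ is injective, so the reals $[t,d_t]$ are distinct. We may therefore choose $h:2^{\omega}\to\omega$ with $h([t,d_t])=c(t)$ for all $t\in T$. Now $d_t$ obeys the recursion
$$d_t(\xi)=h([t\res\xi,\ d_t\res\xi]).$$
Since $t\in L$, this recursion can be carried out in $L[h]$. So every $[t,d_t]$ lies in $L[h]$, and Lemma \ref{few} applies.
\end{proof}

\section{Equiconsistency results}

\noindent Call a countable set of ordinals \emph{good} if its order type is an $L$-cardinal. Given an inaccessible $\lambda$, let $\Gamma$ be the set of $L$-cardinals in $[\omega_1,\lambda)$. For $\gamma\in\Gamma$ let $\mathbb{Q}_{\gamma}$ consist of the continuous $\subseteq$-increasing chains of good subsets of $\gamma$ which have countable successor length, ordered by end-extension. Let $\mathbb{Q}$ be the product of these posets with countable supports. It does in one step the work of the collapse $Col(\omega_1,<\lambda)$ and the club shooting in \cite{Z}. The last property in the following lemma is called $SRP^{L}(\omega_2)$ by Cheng \cite{C}.

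\begin{lem}\label{club}
Suppose $\lambda$ is inaccessible and the good sets are stationary in $[\lambda]^{\omega}$. Then $\mathbb{Q}$ is $\lambda$-cc. It forces that $(2^{\omega})^{+}=\omega_2=\lambda$ and that $M\cap\lambda$ is good for every countable $M\prec H(\theta)$.
\end{lem}

\begin{proof}
The chain condition follows from the $\Delta$-system lemma. By stationarity there are countable $M\prec H(\theta)$, containing $\lambda$ and any prescribed parameter, for which $M\cap\lambda$ is good. For such an $M$ and $\gamma\in\Gamma\cap M$, the set $M\cap\gamma$ is also good, since $\bar{\gamma}$ is a cardinal of $L_{\bar{\lambda}}$ and $\bar{\lambda}$ is an $L$-cardinal. In particular, every countable subset of any $\gamma\in\Gamma$ is contained in a good subset of $\gamma$.

Take such an $M$ containing $\mathbb{Q}$, a given condition $q$, and a name for an $\omega$-sequence of ordinals. Let $g\ni q$ be $M$-generic. By density, the union of $g$ at each coordinate $\gamma\in\Gamma\cap M$ is a chain of countable limit length whose union is $M\cap\gamma$. Putting $M\cap\gamma$ on top of each of these chains gives a condition below all of $g$, and this condition decides the sequence. So $\mathbb{Q}$ adds no $\omega$-sequences of ordinals.

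In the extension, each $\gamma\in\Gamma$ is therefore the union of a continuous $\omega_1$-chain of good sets. Hence $\lambda=\omega_2$, and $CH$ holds because no reals were added. Now let $M\prec H(\theta)$ be any countable submodel in the extension. For $\gamma\in\Gamma\cap M$ it contains such a chain, whose term with index $M\cap\omega_1$ is $M\cap\gamma$. Thus each of these $\bar{\gamma}$ is an $L$-cardinal, and so is their supremum $\bar{\lambda}$.
\end{proof}

\noindent The stationarity comes from an argument in \cite{Z}; compare Schindler's characterization of remarkable cardinals \cite{S}. We need an instance of absoluteness.

\begin{enumerate}
\item[($*$)] Let $N$ be a transitive model of ZFC without Power Set, let $F:\mu^{<\omega}\to\mu$ be in $N$, and let $\delta$ be countably infinite in $N$. If some set of order type $\delta$ is closed under $F$, then $N$ contains such a set.
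\end{enumerate}

\noindent Indeed, such a set is the range of an increasing $i:\delta\to\mu$ for which some $F':\delta^{<\omega}\to\delta$ satisfies $i(F'(s))=F(i\circ s)$ for all $s$. Once $\delta$ and $\delta^{<\omega}$ are enumerated in $N$, the finite approximations to $(i,F')$ form a tree in $N$, and illfoundedness is absolute to $N$.

\begin{lem}\label{stat}
Suppose $\kappa$ is $L$-large to $\lambda$ and $\lambda$ is inaccessible in $L$. If $G\subseteq Col(\omega,<\kappa)$ is $V$-generic, then in $L[G]$ the good sets are stationary in $[\lambda]^{\omega}$.
\end{lem}

\begin{proof}
Given a function $\lambda^{<\omega}\to\lambda$ in $L[G]$, choose an $L$-cardinal $\delta\in(\kappa,\lambda)$ closed under it, and let $F$ be its restriction to $\delta^{<\omega}$. It suffices to find a good set in $L[G]$ which is closed under $F$. Let $\alpha=(\delta^{+})^{L}$, so that $F\in L_{\alpha}[G]$, and take $j:L_{\alpha}\to L_{\beta}$ as in Definition 1.2. Force to extend $G$ to a generic $G'\subseteq Col(\omega,<j(\kappa))$. Since $j$ fixes each condition in $G$, it lifts to an elementary $j:L_{\alpha}[G]\to L_{\beta}[G']$.

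The set $j[\delta]$ is closed under $j(F)$. Its order type $\delta$ is an $L$-cardinal, and is countable in $L_{\beta}[G']$ because $\delta<j(\kappa)$. By ($*$), the model $L_{\beta}[G']$ has a good set closed under $j(F)$. By elementarity, $L_{\alpha}[G]$ has a countable set closed under $F$ whose order type is an infinite cardinal of $L_{\alpha}$, and hence of $L$.
\end{proof}

\noindent Weak compactness enters through a well-known fact which goes back to Kunen (see \cite{HS}) and is also used in \cite{Z}.

\begin{lem}\label{small}
If $\lambda$ is weakly compact, then every real in a $\lambda$-cc extension lies in an intermediate extension by a poset of size less than $\lambda$.
\end{lem}

\begin{proof}
Let $\dot{x}$ name a real in a $\lambda$-cc complete Boolean algebra, and let $\mathbb{A}$ be the complete subalgebra generated by the values $\|\dot{x}(n)=1\|$. Every join is the join of fewer than $\lambda$ of its terms, so $|\mathbb{A}|\leq\lambda^{<\lambda}=\lambda$. Suppose equality holds, and identify the underlying set of $\mathbb{A}$ with $\lambda$. Expand $V_{\lambda}$ by predicates for the order, the complement, and the join of bounded subsets of $\lambda$. The following is a true $\Pi^1_1$ statement: every element has a complement, and for each $Y\subseteq\lambda$ there are $\xi,a<\lambda$ such that $a=\bigvee(Y\cap\xi)$ and $a$ is an upper bound for $Y$. It reflects to some $\delta<\lambda$ above all the generators. Then $\delta$ is a complete subalgebra containing the generators, which is absurd.
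\end{proof}

\begin{thm}\label{upper}
Let $\lambda$ be weakly compact in $L$, let $\kappa<\lambda$, and let $G\subseteq Col(\omega,<\kappa)$ be $L$-generic. Suppose that in $L[G]$ the good sets are stationary in $[\lambda]^{\omega}$, and let $K$ be $L[G]$-generic for $\mathbb{Q}^{L[G]}$. Then in $L[G][K]$ every $\Sigma^1_2$ set is $(2^{\omega})^{+}$-cc-Universally Baire.
\end{thm}

\begin{proof}
Work in $L[G][K]$, where the conclusions of Lemma \ref{club} hold. Let $X$ be any nonempty space of cellularity less than $\lambda$, let $f:X\to 2^{\omega}$ be Borel, and let $\varphi$ be a $\Sigma^1_2$ formula. We show that $\{u\in X \mid \varphi(f(u))\}$ has the Baire property. This suffices, as a real parameter can be absorbed into $f$.

Let $\mathbb{P}$ be the $\lambda$-cc poset of nonempty open subsets of $X$. Choose open sets $O_n$ which agree with $\{u \mid f(u)(n)=1\}$ modulo meager sets. Let $\dot{x}$ name the real whose $n$th digit is $1$ iff $O_n$ belongs to the generic filter. Let $O$ be the union of all conditions forcing $\varphi(\dot{x})$; if nonempty, it is the largest such condition. We will see that, for comeager many $u$, $\varphi(f(u))$ holds iff $u\in O$.

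For comeager many $u$ there is a countable $M\prec H(\theta)$, containing the objects just defined, such that the filter
$$g=\{U\in\mathbb{P}\cap M \mid u\in U\}$$
is $M$-generic. To see this, let the second player in the Banach--Mazur game build an increasing chain of countable $M_n\prec H(\theta)$, with those objects and the opponent's $n$th move in $M_n$. She answers that move with a subset of it lying in $D_n\cap M_n$. Here the dense sets $D_n\in M_n$ are chosen by bookkeeping so as to exhaust the dense subsets of $\mathbb{P}$ in $M=\bigcup_n M_n$. Every point in the intersection of her moves is then as required.

Fix such $u$, $M$ and $g$, and let $x=f(u)$. After discarding another meager set of points we have $x=\dot{x}_{g}$. By the forcing theorem,
$$u\in O\ \Longleftrightarrow\ \bar{M}[g]\models\varphi(x).$$
It remains to see that $\bar{M}[g]$ is correct about $\varphi(x)$. An extension by $\mathbb{P}$ is a $\lambda$-cc extension of $L$. So by Lemma \ref{small}, $\mathbb{P}$ forces that $\dot{x}$ lies in a generic extension of $L_{\lambda}$ by a poset in $L_{\lambda}$. By elementarity there are a poset $\mathbb{A}\in L_{\bar{\lambda}}$ and an $L_{\bar{\lambda}}$-generic $k\subseteq\mathbb{A}$ in $\bar{M}[g]$ with $x\in L_{\bar{\lambda}}[k]$. Since $\bar{\lambda}$ is an $L$-cardinal, $L_{\bar{\lambda}}$ contains every constructible subset of $\mathbb{A}$ and of $\omega\times\mathbb{A}$. Hence $k$ is $L$-generic and every real of $L[k]$ belongs to $\bar{M}[g]$. If $\varphi(x)$ is true, then by Shoenfield's theorem it has a witness in $L[k]$, and so it holds in $\bar{M}[g]$. The converse is upward absoluteness.
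\end{proof}

\noindent We turn to the other direction. The ultrapower in the last part of the next proof is Silver's (see \cite{M}).

\begin{thm}\label{lower}
Assume $\Sigma^1_2$ sets are $\omega_2$-cc-Universally Baire. Let $\kappa=\omega_1$ and $\lambda=\omega_2$, and let $W$ be an extension of $V$ by $Col(\omega,\kappa)$. Then $\kappa$ is $L$-large to $\lambda$ in $W$, and $\lambda$ is weakly compact in $L$.
\end{thm}

\begin{proof}
Let $\kappa<\alpha<\lambda$, and let $\dot{x}$ name a real coding the pair of ordinals $(\kappa,\alpha)$. Let $\varphi(x)$ say that $x$ codes a pair $(\mu,\nu)$ for which some elementary $j:L_{\nu}\to L_{\beta}$ has critical point $\mu$ and satisfies $j(\mu)\geq\nu$. This is $\Sigma_1$, and hence $\Sigma^1_2$. If $W$ has no such embedding for $(\kappa,\alpha)$, then $\neg\varphi(\dot{x})$ is forced, by homogeneity. Take $S$ from Lemma \ref{tree}, a countable $M\prec H(\theta)$ containing $\alpha$, $\dot{x}$ and $S$, and an $M$-generic $g$. Then $\dot{x}_{g}$ codes $(\bar{\kappa},\bar{\alpha})$ and $\varphi(\dot{x}_{g})$ fails. But the inverse of the collapse embeds $L_{\bar{\alpha}}$ elementarily into $L_{\alpha}$, and it sends its critical point $\bar{\kappa}$ to $\omega_1>\bar{\alpha}$. This contradiction proves $L$-largeness.

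Now work in $W$, where $\lambda=\omega_1$. For $\alpha<\lambda$, the tree of constructible binary sequences of length at most $\alpha$ has countably many levels, so it is special. By Lemma \ref{special} it is countable. Thus $\lambda$ is inaccessible in $L$. Moreover, every subtree of $2^{<\lambda}\cap L$ of height $\lambda$ has a cofinal branch in $W$. Otherwise it would be Aronszajn, and hence special and uncountable in a ccc extension of $W$. This would be an $\omega_2$-cc extension of $V$, contrary to Lemma \ref{special}.

To verify the tree property in $L$, let $R$ be a $\lambda$-tree of $L$ with underlying set $\lambda$. Choose $\beta<(\lambda^{+})^{L}$ with $R\in L_{\beta}\prec L_{(\lambda^{+})^{L}}$. Let $\langle A_{\xi} \mid \xi<\lambda\rangle\in L$ list $P(\lambda)\cap L_{\beta}$ without repetition. For $\nu<\lambda$ define $t_{\nu}:\nu\to 2$ by $t_{\nu}(\xi)=1$ iff $\nu\in A_{\xi}$. The tree of initial segments of the $t_{\nu}$ has a cofinal branch $b:\lambda\to 2$. Put $U=\{A_{\xi} \mid b(\xi)=1\}$.

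On any countably many of the $A_{\xi}$, the set $U$ agrees with the principal ultrafilter at $\nu$, for arbitrarily large $\nu<\lambda$. So $U$ is an ultrafilter on $P(\lambda)\cap L_{\beta}$ which contains no bounded set, and any countably many of its members have a common point. The ultrapower of $L_{\beta}$ by $U$, formed with functions in $L_{\beta}$, is therefore wellfounded. It yields an elementary $j:L_{\beta}\to L_{\gamma}$, whose critical point is $\lambda$ because all smaller ordinals are countable. For $\alpha<\lambda$ the first $\alpha$ levels of $R$ form a bounded subset of $\lambda$, so $j$ fixes them and their ordering. Hence the predecessors of any node on level $\lambda$ of $j(R)$ form a cofinal branch of $R$, and this branch lies in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (b) holds, then Lemma \ref{stat} and Theorem \ref{upper} produce a model of (a). If (a) holds, then Theorem \ref{lower} applies because $\omega_2\leq(2^{\omega})^{+}$, and $W$ is a model of (b).
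\end{proof}

\noindent Theorem 3.4 of \cite{Z} lists a third statement of the same strength, namely that the good sets are stationary in $[\omega_2]^{\omega}$ and $\omega_2$ is weakly compact in $L$. This is covered too. It holds in $L[G][K]$ by Lemma \ref{club}. Conversely, assume it, put $\kappa=\omega_1$ and $\lambda=\omega_2$, and let $G\subseteq Col(\omega,<\kappa)$ be $V$-generic. This forcing is ccc, so the good sets remain stationary in $V[G]$. Their order types are countable in $L[G]$, so by ($*$) the good sets are stationary in $L[G]$ as well. Theorem \ref{upper} now gives a model of (a).

\end{document}
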